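\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Prim}{\mathrm{Prim}}
\newcommand{\rist}{\mathrm{rist}}
\newcommand{\Cs}{$C^*$-al\-ge\-bra}

\title{A short proof of the trichotomy for just-infinite $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grigorchuk, Musat and R\o rdam divided the separable just-infinite \Cs s into three types, according to their primitive ideal space. We give a short proof of their theorem by comparing the norm of an element with its norms in the primitive quotients. The proof does not use Dixmier's theorem on prime \Cs s, and it shows that the assumption of separability can be dropped.

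As a complement, we give a direct argument that the \Cs{} generated by the Koopman representation of a countable amenable branch group is just-infinite and residually finite dimensional.
\end{abstract}

\section{Introduction}

\noindent An infinite dimensional \Cs{} is called \emph{just-infinite} if each of its non-zero closed two-sided ideals has finite codimension. The notion is modeled on that of a just-infinite group, see \cite{Gr00}, and was introduced by Grigorchuk, Musat and R\o rdam in \cite{GMR}. Their main result, \cite[Theorem 3.10]{GMR}, determines the primitive ideal space of a separable just-infinite \Cs. It shows that such an algebra is simple, or is an essential extension of a simple \Cs{} by a finite dimensional one, or is residually finite dimensional (RFD). For later work, see \cite{Ror}, \cite{Li} and \cite{ZM}.

The aim of this paper is to give a simpler proof of that theorem. Its substance lies in two facts about a just-infinite \Cs{} $A$: it has a faithful irreducible representation, and it has only countably many primitive ideals. In \cite{GMR}, which contains the only proof known to us, the first fact comes from Dixmier's theorem that separable prime \Cs s are primitive, \cite{Dix}. The second comes from the second countability of $\Prim(A)$, through an axiomatic description of the topological spaces involved. Both steps need separability; Dixmier's theorem is false without it, \cite{Wea}.

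In Section~\ref{sec:class} we derive both facts from one observation: an element of $A$ has almost its full norm in all but finitely many primitive quotients. Applied to a finite net in a sphere, this gives countability. Applied to a point furnished by Baire's theorem for the Banach space $A$, it gives primitivity. The classification, Theorem~\ref{thm:main}, then follows for all \Cs s, separable or not. No topological lemmas or permanence properties are needed, and we use no result from \cite{GMR}.

Lemma~\ref{lm:hull} and the final sorting into cases follow the reasoning of \cite{GMR}. A category argument also underlies Dixmier's theorem, where one must first know that the space of pure states is a Baire space. The elements attaining their norm in a finite dimensional representation, which appear in our argument, were studied for other purposes by Courtney and Shulman, \cite{CS}.

Section~\ref{sec:groups} concerns examples, and is not needed for the classification. A single identity there yields two other results of \cite{GMR}: there is a RFD just-infinite AF-algebra, and the Koopman image of the group algebra of the first Grigorchuk group is just-infinite. It also proves \cite[Conjecture 7.1]{GMR}, on the completion of that image.

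\section{Preliminaries}

\noindent Ideals in \Cs s are closed and two-sided. The set $\Prim(A)$ of \emph{primitive} ideals of $A$ consists of the kernels of the non-zero irreducible representations. Its closed subsets are the \emph{hulls} $\{P \in \Prim(A) : P \supseteq J\}$ of the ideals $J$ of $A$, and the hull of $J$ is in bijection with $\Prim(A/J)$. We write $\|x\|_P$ for the norm of the image of $x \in A$ in $A/P$. An ideal is \emph{essential} if it meets every non-zero ideal non-trivially. The algebra $A$ is \emph{RFD} if its finite dimensional irreducible representations separate its points.

Besides functional calculus, we use the following textbook facts; see \cite{Mur}.

\begin{itemize}
\item[(F1)] If $A \neq 0$ and $x \in A$, then $\|x\|_P = \|x\|$ for some $P \in \Prim(A)$. Consequently, each ideal is the intersection of its hull (the empty intersection being $A$), and a subset of $\Prim(A)$ is dense exactly when its intersection is zero.
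\item[(F2)] A finite dimensional \Cs{} is a direct sum of full matrix algebras, and its primitive ideal space is discrete, with one point for each summand. An irreducible representation of a \Cs{} $A$ is finite dimensional exactly when its kernel $P$ has finite codimension. In that case $A/P$ is a full matrix algebra, so $P$ is maximal, and $P$ determines the representation up to equivalence.
\item[(F3)] An ideal of an ideal of $A$ is an ideal of $A$.
\end{itemize}

\begin{definition}
For $n \in \{0,1,2,\dots,\infty\}$, the space $Y_n$ consists of a point $0$ and $n$ further points (countably many if $n = \infty$). Its closed subsets are $Y_n$ itself and the finite subsets that omit $0$.
\end{definition}

\section{The classification of just-infinite \Cs s} \label{sec:class}

\noindent We begin by rewriting the definition in terms of primitive ideals.

\begin{lemma} \label{lm:hull}
An infinite dimensional \Cs{} $A$ is just-infinite if and only if
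\begin{itemize}
\item[\textup{(a)}] each non-zero primitive ideal has finite codimension, and
\item[\textup{(b)}] each infinite subset of $\Prim(A)$ has zero intersection, i.e., is dense.
\end{itemize}
\end{lemma}

\begin{proof}
Condition (b) says that non-zero ideals have finite hulls. So (a) and (b) hold if $A$ is just-infinite, by (F2). Conversely, if they hold, then by (F1) each non-zero ideal is a finite intersection of ideals of finite codimension.
\end{proof}

\noindent The next lemma is the observation mentioned in the introduction.

\begin{lemma} \label{lm:norm}
Let $A$ be just-infinite, let $x \in A$, and let $0 \le t < \|x\|$. Then $\|x\|_P \le t$ for only finitely many $P \in \Prim(A)$.
\end{lemma}

\begin{proof}
All such $P$ contain the non-zero element $(x^*x - t^2)_+$ of $A$. Apply Lemma~\ref{lm:hull}~(b).
\end{proof}

\begin{proposition} \label{prop:key}
If $A$ is just-infinite, then $\Prim(A)$ is countable and contains $0$.
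\end{proposition}

\begin{proof}
Fix $k \ge 1$. Let $S$ be the unit sphere of a $(k+1)$-dimensional subspace of $A$, and choose a finite set $D \subseteq S$ such that each point of $S$ is within distance $1/2$ of $D$. A primitive ideal $P$ of codimension at most $k$ must meet $S$, so $\|x\|_P \le 1/2$ for some $x \in D$. By Lemma~\ref{lm:norm}, there are only finitely many such $P$. As $k$ was arbitrary, $\Prim(A)$ is countable.

Suppose that $0 \notin \Prim(A)$, so that all primitive quotients of $A$ are full matrix algebras. By (F1), the countably many closed sets
$$E_P = \{x \in A : \|x\|_P = \|x\|\}, \qquad P \in \Prim(A),$$
cover $A$. By Baire's theorem, one of them, say $E_P$, has an interior point $x \ne 0$. Choose $\varepsilon > 0$ such that $x + \varepsilon xe \in E_P$ for all contractions $e \in A$.

Let $Q \ne P$ be primitive. The maximal ideal $P$ is not contained in $Q$, so it maps onto the matrix algebra $A/Q$. Lift the unit of $A/Q$ to a contraction $e \in P$ (apply the function $s \mapsto \min\{|s|,1\}$ to a self-adjoint lift). Then
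$$(1+\varepsilon)\|x\|_Q \,=\, \|x + \varepsilon xe\|_Q \,\le\, \|x + \varepsilon xe\| \,=\, \|x+\varepsilon xe\|_P \,=\, \|x\|_P \,=\, \|x\|.$$
By Lemma~\ref{lm:norm}, there are only finitely many such $Q$. Hence $\Prim(A)$ is finite, and its intersection, which is $0$, has finite codimension. This is impossible, as $A$ is infinite dimensional.
\end{proof}

\noindent For separable $A$, the following is \cite[Theorem 3.10]{GMR}.

\begin{theorem} \label{thm:main}
A non-zero \Cs{} $A$ is just-infinite if and only if $\Prim(A) \cong Y_n$ for some $n \in \{0,1,2,\dots,\infty\}$, all non-faithful irreducible representations of $A$ are finite dimensional, and, in case $n=0$, $A$ is infinite dimensional. Furthermore:
\begin{itemize}
\item[$(\alpha)$] $\Prim(A) \cong Y_0$ precisely when $A$ is simple. If $A$ is simple and infinite dimensional, then it is just-infinite.
\item[$(\beta)$] Let $1 \le n < \infty$. Then $A$ is just-infinite with $\Prim(A) \cong Y_n$ precisely when it has a simple, essential, infinite dimensional ideal $I_0$ for which $A/I_0$ is finite dimensional with $n$ simple summands.
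\item[$(\gamma)$] The four statements below are equivalent:
\begin{enumerate}
\item $A$ is just-infinite, with $\Prim(A) \cong Y_\infty$;
\item $A$ is just-infinite and RFD;
\item $\Prim(A)$ is infinite, each infinite subset of it is dense, and each non-zero primitive ideal has finite codimension;
\item $\Prim(A)$ is infinite, each infinite family of pairwise inequivalent irreducible representations has a faithful direct sum, and all non-faithful irreducible representations are finite dimensional.
\end{enumerate}
\end{itemize}
\end{theorem}

\begin{proof}
By (F2), the condition on non-faithful irreducible representations is the same as (a) of Lemma~\ref{lm:hull}.

Let $A$ be just-infinite. Then (a) holds, and $\Prim(A)$ is countable and contains $0$, by Proposition~\ref{prop:key}. The hull of a non-zero ideal is finite and omits $0$. Every finite set omitting $0$ is closed, because it consists of maximal ideals. Hence $\Prim(A) \cong Y_n$, where $n$ is the number of non-zero primitive ideals.

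The converse follows from Lemma~\ref{lm:hull}. Indeed, infinite subsets of $Y_n$ are dense; and if $n \ge 1$, then $Y_n$ is not discrete, which forces $A$ to be infinite dimensional.

$(\alpha)$. By (F1), ideals correspond bijectively to closed subsets of $\Prim(A)$, so $A$ is simple if $\Prim(A)$ is a point. If $A$ is simple, then $\Prim(A) = \{0\}$ and the only proper quotient of $A$ is zero.

$(\beta)$. Suppose that $A$ is just-infinite with $n$ non-zero primitive ideals, and let $I_0$ be their intersection. It has finite codimension, so it is infinite dimensional. Its hull consists of these $n$ ideals, so $A/I_0$ has $n$ summands. By (F1), $I_0$ lies in every non-zero ideal of $A$. It is therefore essential and, by (F3), simple.

Conversely, a simple essential ideal $I_0$ lies in every non-zero ideal. If it is as in $(\beta)$, it follows that $A$ is just-infinite, and that its non-zero primitive ideals are the $n$ members of the hull of $I_0$.

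$(\gamma)$. (i) $\Leftrightarrow$ (iii). Each statement says that $A$ is just-infinite and $\Prim(A)$ is infinite. For (i) this was shown above, and for (iii) it follows from Lemma~\ref{lm:hull} and (F2).

(i) $\Leftrightarrow$ (ii). If $A$ is just-infinite, the kernels of its finite dimensional irreducible representations are its $n$ non-zero primitive ideals. Their intersection is zero if $n = \infty$, by (b). If $n < \infty$, it has finite codimension, and so is non-zero.

(iii) $\Leftrightarrow$ (iv). Assume (iii). An infinite family of pairwise inequivalent irreducible representations either has a faithful member, or consists of finite dimensional representations, whose kernels are distinct by (F2). In both cases the direct sum is faithful. For the converse, apply (iv) after choosing one irreducible representation for each ideal in a given infinite subset of $\Prim(A)$.
\end{proof}

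\begin{remark}
The first paragraph of the proof of Proposition~\ref{prop:key} shows that, in case $(\gamma)$, the dimensions of the finite dimensional irreducible representations tend to infinity. This is \cite[Proposition 3.18]{GMR}, which is obtained there from the structure theory of subhomogeneous \Cs s.
\end{remark}

\section{Examples associated with branch groups} \label{sec:groups}

\noindent The compact operators on $\ell^2$ and their unitization are of type $(\alpha)$ and $(\beta)$, respectively. In this section we produce algebras of type $(\gamma)$.

Let $G$ be a countable group of automorphisms of a spherically homogeneous rooted tree $T$, in which each vertex has finitely many, and at least two, children. For a vertex $v$, let $X_v \subseteq \partial T$ be the set of rays through $v$, and let $\rist(v)$ be the group of those $g \in G$ that fix $\partial T \setminus X_v$ pointwise. We assume that $G$ is a \emph{branch group}: it is transitive on each level, and for each level the groups $\rist(v)$ together generate a subgroup of finite index. As these groups are conjugate, the normal closure of each $\rist(v)$ has finite index.

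Let $\pi$ be the Koopman representation of $G$ on $L^2(\partial T,\mu)$, where $\mu$ is the uniform measure. Put $B = \pi(\C[G])$, and let $C^*_\pi(G)$ be the norm closure of $B$. The indicator functions of the sets $X_v$ at level $n$ span a finite dimensional invariant subspace $H_n$, and $\bigcup_n H_n$ is dense, so $C^*_\pi(G)$ is RFD. By transitivity, $H_n$ is a cyclic $B$-module. Since $\dim H_n \to \infty$, the algebra $B$ is infinite dimensional.

\begin{theorem} \label{thm:branch}
Let $G$ be a countable branch group, as above.
\begin{enumerate}
\item If $G$ is a torsion group, then each non-zero two-sided ideal of $B$ has finite codimension.
\item If $G$ is amenable, then $C^*_\pi(G)$ is just-infinite.
\end{enumerate}
\end{theorem}

\noindent The proof combines known devices. Multiplying on both sides by elements supported on a subtree is the idea of \cite[Lemma 7.9]{GMR}, and goes back to \cite[Theorem 4]{Gr00}; see also \cite[Theorem 3.9]{Bar}. Compression to a small open set is familiar from topologically free actions, \cite{AS}. The use of amenability to compare $\pi$ with the representation on an orbit is due to Bartholdi and Grigorchuk, \cite{BG}; see also \cite{DG}. Related results for boundary actions are in \cite{KS}. We are not aware of an earlier proof of (ii).

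\begin{proof}
Call $\xi \in \partial T$ \emph{regular} if each $g \in G$ that fixes $\xi$ also fixes a neighborhood of $\xi$ pointwise. The set of regular points is $G$-invariant. It is dense by Baire's theorem, since its complement is the union of the boundaries of the closed sets $\mathrm{Fix}(g)$, $g \in G$.

Let $p_v$ be the projection onto $L^2(X_v,\mu)$. If $\xi$ is regular, $g \in G$, and $v$ is far enough along $\xi$, then $p_v\pi(g)p_v$ equals $p_v$ when $g\xi = \xi$, and equals $0$ otherwise. Hence for each $b = \sum_g c_g\pi(g) \in B$, and for $v$ far enough along $\xi$,
$$p_v b p_v = \varphi_\xi(b)\,p_v, \qquad \text{where} \quad \varphi_\xi(b) = \sum_{g\xi = \xi} c_g.$$
In particular, $\varphi_\xi$ is a pointwise limit of vector states, so it is well defined and extends to a state on $C^*_\pi(G)$. If $k \in \rist(v)$, then $z = \pi(k)-1$ satisfies $z = p_vzp_v$. Thus, for $b$ and $v$ as above,
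\begin{equation} \label{eq:key}
z\,b\,z = \varphi_\xi(b)\, z^2, \qquad z = \pi(k)-1, \quad k \in \rist(v).
\end{equation}

Let $J$ be a non-zero ideal of $B$, respectively, of $C^*_\pi(G)$. It suffices to show that the normal subgroup $N = \{g \in G : \pi(g) - 1 \in J\}$ contains some $\rist(v)$. For then $G/N$ is finite, and the quotient by $J$ has dimension at most $|G/N|$.

(i). Take a non-zero $a = \sum_g c_g \pi(g)$ in $J$, and a continuous function $f$ with $af \ne 0$. Then $(af)(\xi) = \sum_g c_g f(g^{-1}\xi)$ is non-zero at some regular point $\xi$. So there is $h \in G$ for which the coefficients $c_g$ with $g^{-1}\xi = h\xi$ have a non-zero sum. This sum is $\varphi_\xi(b)$, where $b = a\pi(h) \in J$. With $v$, $k$ and $z$ as in \eqref{eq:key}, we get $z^2 \in J$. If $k$ has order $m$, then $1 = (1+z)^m \equiv 1 + mz$ modulo $J$, so $z \in J$. Thus $\rist(v) \subseteq N$.

(ii). Take a non-zero positive $x \in J$. We first find a regular point $\xi$ with $\varphi_\xi(x) > 0$. The normalized indicator functions $e_w$ of the sets $X_w$ span a dense subspace, so $\langle xe_w,e_w\rangle > 0$ for some vertex $w$. Choose a regular point $\eta \in X_w$. The GNS representation $\rho$ of $\varphi_\eta$ is the permutation representation on $\ell^2(G\eta)$, and its diagonal matrix coefficients are the states $\varphi_\xi$, $\xi \in G\eta$.

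The stabilizer $G_w$ of $w$ is amenable, so $\ell^2(G_w\eta)$ contains an asymptotically $G_w$-invariant sequence of unit vectors $\zeta_n$. These are supported in $X_w$, which each $g \notin G_w$ moves to a disjoint set. Hence
$$\langle \rho(y)\zeta_n,\zeta_n\rangle \to \langle ye_w,e_w\rangle$$
for all $y \in \pi(G)$, and therefore for all $y \in C^*_\pi(G)$. So the positive operator $\rho(x)$ is non-zero, and it has a diagonal entry $\lambda = \varphi_\xi(x) > 0$.

Choose $b \in B$ with $\|x-b\| < \lambda/2$, and let $q$ be the quotient map by $J$. Then $\|q(b)\| < \lambda/2 < |\varphi_\xi(b)|$. Let $v$, $k$ and $z$ be as in \eqref{eq:key}. Since $z$ is normal,
$$|\varphi_\xi(b)|\,\|q(z)\|^2 = \|q(zbz)\| \le \|q(b)\|\,\|q(z)\|^2.$$
This forces $q(z) = 0$. Thus $\rist(v) \subseteq N$.
\end{proof}

\begin{example}
The group $G$ of finitary automorphisms of the binary tree is the increasing union of the iterated wreath products of the group of order two. It is locally finite, hence amenable. It is a branch group, because the groups $\rist(v)$ at any level generate the pointwise stabilizer of that level. So $C^*_\pi(G)$ is a unital RFD just-infinite AF-algebra. The first such algebra was constructed in \cite[Section 4]{GMR}, from a Bratteli diagram.
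\end{example}

\begin{example}
The first Grigorchuk group $\cG$ is a torsion group, \cite{Gr80}, it is amenable, \cite{Gr84}, and it is a branch group for its action on the binary tree, \cite{Gr00}. By Theorem~\ref{thm:branch}, both $\pi(\C[\cG])$ and $C^*_\pi(\cG)$ are just-infinite. The first statement is \cite[Theorem 7.2 (iv)]{GMR}, and the second is \cite[Conjecture 7.1]{GMR}.
\end{example}

\end{document}
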